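\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\lp}{\ell^*_p}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ee}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Hell}{\boldsymbol{({\rm H}_\ell)}}
\newcommand{\Hinf}{\boldsymbol{({\rm H}_\infty)}}
\newcommand{\Fell}{\boldsymbol{({\rm F}_\ell)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{The Nirenberg problem for the $p$-Laplacian:\\ flatness, compactness and existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
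\maketitle

\begin{abstract}
We study the positive solutions of
$$
\Delta_p u+K(x)\,u^{q-1}=0,\qquad q=\frac{np}{n-p},
$$
for every $1<p<n$ and without symmetry assumptions. We show that the order of flatness $\frac{n-p}{p-1}$, known as a bifurcation threshold for radial solutions, is the sharp threshold for a Harnack inequality of Schoen type. When $K$ decreases at infinity and satisfies flatness conditions at its critical points, we prove that the finite energy solutions in $\R^n$ form a compact set, and we compute their total degree. This gives an existence criterion of Bahri--Coron type, a necessary and sufficient condition for radial $K$, and multiple solutions of the Dirichlet problem in large domains.

The proofs use Pohozaev identities, nonlinear potential theory, and a computation of the degree which does not linearize the equation at a bubble.
\end{abstract}

\medskip\noindent
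\textbf{Mathematics Subject Classification (MSC)}: 35J92; Secondary: 35B33, 35B44, 35B45, 47H11.\\
\textbf{Keywords:} Scalar curvature equation, $p$-Laplacian, order of flatness, a priori estimates, Ground States, topological degree.

\section{Introduction}

This paper is devoted to the positive solutions of the generalized scalar curvature equation
\begin{equation}\label{eq}
\Delta_p u+K(x)\,u^{q-1}=0,\qquad q=p^*=\frac{np}{n-p},
\end{equation}
where $x\in\R^n$, $1<p<n$, and $K$ is a positive $C^1$ function. Neither $K$ nor $u$ is assumed to be radial. Our main interest is in \emph{Ground States}, by which we mean positive solutions in the energy space $X=D^{1,p}(\R^n)$. By \cite{V} they decay as $|x|^{-\lp}$, where
$$
\lp=\frac{n-p}{p-1},
$$
so they are the Ground States with fast decay of the radial literature. Given a bounded $C^2$ domain $\Omega$ containing the origin, we also consider the problem
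\begin{equation}\label{Dir}
\begin{cases}
\Delta_p u+K(x)\,u^{q-1}=0,\quad u>0&\text{in }R\Omega,\\
u=0&\text{on }\partial(R\Omega).
\end{cases}
\end{equation}

In the radial case these problems are governed by the \emph{order of flatness} of $K$. Let $\Omega$ be the unit ball and $K=A+B|x|^\ell+\dots$ near the origin, with $A,B>0$. Extending results of Lin and Lin \cite{LL} and of Bianchi and Egnell \cite{BE}, Dalbono, Franca and Sfecci \cite{DFS} proved the following for $\frac{2n}{n+2}\le p\le2$. If $\ell<\lp$, problem \eqref{Dir} has a radial solution for every $R$. If $\ell>\lp$, it has no radial solution for small $R$ and, under further conditions on $K$, at least two for large $R$. As they explain, a major reason for interest in such results is the search for Ground States when $K$ increases near the origin and decreases at infinity, see \cite{BE,Fr}.

For $p=2$ the search for Ground States without symmetry is the Nirenberg problem on the sphere. After the work of Bahri and Coron \cite{BC}, Chang, Gursky and Yang \cite{CY,CGY}, and Schoen and Zhang \cite{SZ}, Li proved the following theorem.

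\smallskip\noindent{\bf Theorem A \cite{Li}.} {\em Let $n\geq3$ and let $K$ be a positive $C^1$ function on $\mathbb S^n$. Assume that near each critical point $z$, in normal coordinates, $K=K(z)+\sum a_k|y_k|^{\ell}$ up to a remainder of higher order together with its derivatives, where $n-2<\ell<n$, $a_k\ne0$ and $\sum a_k\ne0$. Then the conformal metrics with scalar curvature $K$ form a compact set. This set is not empty if
$$
\sum_{z\,:\,\sum a_k<0}(-1)^{\#\{k\,:\,a_k<0\}}\ne(-1)^n .
$$}

To our knowledge, no counterpart of Theorem A is available for $p\neq2$. There is no conformal invariance, no Kelvin transform and no Green representation, and the linearized operator degenerates. Recently Zhang \cite{Z}, continuing work with Qin \cite{QZ}, classified all the positive entire solutions for constant $K$, and proved a Harnack inequality of Schoen type for autonomous equations; see \cite{Le} for the anisotropic case. Yang \cite{Y} then classified the isolated singularities. These results make it possible to study variable coefficients.

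We pursue three goals. The first is to show that $\lp$ is a threshold for all positive solutions, radial or not. The second, and the main one, is to prove the analogue of Theorem A for every $1<p<n$. The third is to obtain multiple solutions of \eqref{Dir} without symmetry and without restrictions on $p$.

\medbreak

For the local result we express flatness as follows.
\begin{description}
\item[$\Fell$] There is $\Lambda>0$ such that $\Lambda^{-1}\le K\le\Lambda$ and $|\nabla K|\le\Lambda$ in the ball $B_3$, and
$$
|\nabla K(x)-\nabla K(y)|\le\tfrac12|\nabla K(y)|+\Lambda|x-y|^{\ell-1}\qquad\text{for all }x\ne y\text{ in }B_3 .
$$
\end{description}
A positive function in $C^1(\overline{B_3})$ satisfies $\Fell$ with $\ell=1$, and one in $C^2(\overline{B_3})$ with $\ell=2$. Note that $\lp\le1$ for $p\ge\frac{n+1}2$ and $\lp\le 2$ for $p\ge\frac{n+2}3$.

\begin{theorem}\label{t.harnack}
Assume $\Fell$ with $\ell\ge\lp$. Then there is $C=C(n,p,\ell,\Lambda)$ such that every positive solution of \eqref{eq} in $B_3$ satisfies
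$$
\Big(\sup_{B_1}u\Big)\Big(\inf_{B_2}u\Big)^{p-1}\le C,\qquad\int_{B_1}u^q\le C .
$$
If $1<\ell<\lp$, the function $K=2-|x/3|^\ell$ satisfies $\Fell$, and the first inequality fails for every $C$.
\end{theorem}

For $p=2$, estimates of this type are due to Li \cite{Li} and to Chen and Lin \cite{CL97}. The global results use two hypotheses.
\begin{description}
\item[$\Hell$] The critical set of $K$ is the union of two disjoint compact sets $\CC^+$ and $\CC^-$. Near each $z\in\CC^\pm$ there are $C^1$ coordinates $y=y(x)$, with $y(z)=0$ and $Dy(z)$ orthogonal, and there is $d\in\{1,\dots,n\}$ such that, with $y'=(y_1,\dots,y_d)$,
$$
K=K(z)+Q(y')+h(y),\qquad|\nabla h(y)|=o(|y'|^{\ell-1})\quad\text{as }y\to0 .
$$
Here $Q$ is $C^1$, even in each variable, and homogeneous of degree $\ell=\ell(z)\in{}]1,\frac n{p-1}[$. For $k\le d$ there are signs $\sigma_k$ such that $\sigma_ky_k\,\partial_kQ>0$ whenever $y_k\ne0$. The mean value $\overline Q$ of $Q$ on the unit sphere satisfies $\pm\overline Q>0$.
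\item[$\Hinf$] There are $A>0$, $m\in{}]0,n[$ and a positive function $Q_\infty\in C^1(\R^n\setminus\{0\})$, homogeneous of degree $-m$, such that
$$
K=A+Q_\infty+h,\qquad|h(x)|+|x||\nabla h(x)|=o(|x|^{-m})\quad\text{as }|x|\to\infty .
$$
\end{description}
Examples of admissible $Q$ are $B|y'|^\ell$ with $B\ne0$, and $\sum a_k|y_k|^\ell$ with $a_k\ne0$ and $\sum a_k\ne0$. The case $d<n$ allows manifolds of critical points.

Let $\II(K)$ be the Brouwer degree of $\nabla K$ in a small neighborhood of $\CC^-$. If the critical points are isolated, then
$$
\II(K)=\sum_{z\in\CC^-}(-1)^{i(z)},\qquad i(z)=\#\{k\,:\,\sigma_k=-1\}.
$$

\begin{theorem}\label{t.main}
Let $1<p<n$. Assume $\Hell$, $\Hinf$, and $\ell(z)>\lp$ for every $z\in\CC^-$. Then the Ground States of \eqref{eq} form a compact subset of $X$, and there is $C>0$ such that all of them satisfy
$$
C^{-1}(1+|x|)^{-\lp}\le u(x)\le C(1+|x|)^{-\lp}.
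$$
If $\II(K)\ne(-1)^n$, then \eqref{eq} has a Ground State.
\end{theorem}

No bound on the energy is assumed, $K$ need not be close to a constant, and the threshold $\lp$ is imposed only on $\CC^-$. For $p=2$ we recover Theorem A, since stereographic projection from a minimum point of $K$ gives $\Hinf$. The next statement corresponds to the theorem of Bahri and Coron \cite{BC}, which is the case $p=2$, $n=3$.

\begin{corollary}\label{c.morse}
Let $2p-2<n<3p-2$. Let $K\in C^2(\R^n)$ be a positive Morse function satisfying $\Hinf$, with $\Delta K\ne0$ at its critical points. If $i(z)$ denotes the Morse index and
$$
\sum_{\nabla K(z)=0,\ \Delta K(z)<0}(-1)^{i(z)}\ne(-1)^n,
$$
then \eqref{eq} has a Ground State.
\end{corollary}

For radial $K$, allowing non-radial solutions leads to a necessary and sufficient condition. For $p=2$ such a result was proved by Chen and Li \cite{ChLi}.

\begin{theorem}\label{t.radial}
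Let $K(x)=\mathcal K(|x|)$ satisfy $\Hinf$. Assume that at $r_0=0$, and at every zero $r_0$ of $\mathcal K'$,
$$
\mathcal K(r)=\mathcal K(r_0)+B|r-r_0|^\ell+h(r),\qquad h'(r)=o(|r-r_0|^{\ell-1}),
$$
where $B\ne0$ and $\ell\in{}]1,\frac n{p-1}[$ depend on $r_0$, and $\ell>\lp$ whenever $B<0$. Then \eqref{eq} has a Ground State if and only if $\mathcal K$ is not monotone.
\end{theorem}

Finally, the two sides of the threshold found in \cite{DFS} reappear in general domains.

\begin{theorem}\label{t.dir}
Assume $\Hell$ and $\Hinf$.
\begin{itemize}
\item[$(i)$] If $0$ is an isolated point of $\CC^+$ and $\ell(0)<\lp$, then \eqref{Dir} has a solution for every small $R$.
\item[$(ii)$] If $\CC^+$ contains $k$ isolated points with $\ell(z)>\lp$, then \eqref{Dir} has at least $k$ solutions for every large $R$. It has at least $k+1$ solutions if, in addition, $\ell(z)>\lp$ on $\CC^-$ and $\II(K)\ne(-1)^n$.
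\end{itemize}
\end{theorem}

Theorem \ref{t.dir} concerns only small and large $R$, so it complements the radial results of \cite{DFS} and does not contain them. Theorem \ref{t.main} leaves open the case of functions $K$ which increase at infinity, and the case $\ell\le\lp$ on $\CC^-$. For $p=2$ the latter is studied in \cite{CL01}.

\subsection{On the proofs of the theorems}

Near a high maximum, a solution looks like a standard bubble. We follow it up to the first radius $\rho$, measured in the scale of the bubble, at which it reaches twice the bubble. There the Pohozaev integral for dilations is negative and of order $\rho^{-\lp}$, while the one for translations is smaller. For autonomous equations the first contact radius and this sign are used in \cite{QZ,Z,Y}. As in \cite{Li,CL97}, the identity for translations bounds $\nabla K$ at the center of the bubble, and this gives Theorem \ref{t.harnack}.

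For Theorem \ref{t.main} we use the coefficients $K_t=1-t+tK$, with $0<t\le1$. The flatness on $\CC^-$ pushes the contact radius of the highest bubble to infinity. There $\Hinf$ gives the Pohozaev integral the opposite sign. The same sign shows that $r^{(n-p)/p}\min_{\partial B_r}u$ is decreasing up to a constant factor, which prevents energy from escaping to infinity. This replaces the Kelvin transform.

It remains to compute the degree for small $t$. For $p=2$ one inverts the linearized operator and reduces the problem to a function $\Gamma$ of $n+1$ variables, see \cite{CY,Li,AGP}. We reach the same function by a different route. We add to the equation a term of finite rank built from an arbitrary vector field $V$ on the space of bubbles. The Pohozaev identities force this term to vanish on solutions, and the degree turns out to be the Brouwer degree of $V$. A homotopy then identifies $V$ with $-\nabla\Gamma$.

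Section \ref{s.prel} collects the results we quote; two of them, Theorems B and C, come from the recent preprints \cite{Z,Y}. Section \ref{s.blow} contains the local analysis, Section \ref{s.apriori} the a priori estimate, and Section \ref{s.degree} the computation of the degree. The theorems are deduced in Section \ref{s.proof}.

\section{Pohozaev identities, notation and preliminaries}\label{s.prel}

We set $p'=\frac p{p-1}$ and $\alpha=\frac{n-p}p$, so that
$$
\lp=\alpha p',\qquad \lp(p-1)=n-p,\qquad\alpha(q-p)=p,\qquad\lp(q-1)=n+p' .
$$
With $c_0=(\lp\,n^{1/(p-1)})^{-1}$, let
$$
U(x)=(1+c_0|x|^{p'})^{-\alpha},\qquad\Phi(x)=c_0^{-\alpha}|x|^{-\lp},\qquad\mm=\int_{\R^n}U^{q-1}.
$$
Then $-\Delta_pU=U^{q-1}$, $-\Delta_p\Phi=\mm\,\delta_0$, $U\le\Phi$, and $U/\Phi\to1$ at infinity. The function $|x|^sU^q$ is integrable for $-n<s<\frac n{p-1}$. The \emph{bubbles} are
$$
U_g(x)=\delta^{-\alpha}U\Big(\frac{x-\xi}\delta\Big),\qquad g=(\xi,\delta)\in\HH:=\R^n\times{}]0,+\infty[{}.
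$$

\smallskip\noindent{\bf Theorem B \cite[Corollary 1.4]{Z}.} {\em Every positive weak solution of $\Delta_pu+u^{q-1}=0$ in $\R^n$ is a bubble.}

\smallskip\noindent{\bf Theorem C \cite[Theorems 1.1 and 1.2]{Y}.} {\em A positive weak solution of $\Delta_pv+v^{q-1}=0$ in $\R^n\setminus\{0\}$ either extends to a $C^1$ function across the origin, or satisfies $v\ge c|x|^{-\alpha}$ for some $c>0$ and all $x\ne0$.}

\medskip

Let $u\in C^1$ solve $-\Delta_pu=Ku_+^{q-1}+f$ in a neighborhood of $\overline{B_r}$, with $f$ continuous. Define
\begin{align*}
\PP(u,r)&=\int_{\partial B_r}\Big[(\alpha u+r\partial_\nu u)|\nabla u|^{p-2}\partial_\nu u-\frac rp|\nabla u|^p+\frac rqKu_+^q\Big],\\
\TT(u,r)&=\int_{\partial B_r}\Big[|\nabla u|^{p-2}\partial_\nu u\,\nabla u-\frac\nu p|\nabla u|^p+\frac\nu qKu_+^q\Big].
\end{align*}
For radial functions, $\PP$ is a multiple of the energy $\mathcal H$ of \cite{DFS}. The Pohozaev identities, valid for $C^1$ solutions by \cite{DMS}, read
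\begin{equation}\label{poh}
\begin{aligned}
\PP(u,r)&=\int_{B_r}\Big[\frac1q\,x\cdot\nabla K\,u_+^q-f\,(\alpha u+x\cdot\nabla u)\Big],\\
\TT(u,r)&=\int_{B_r}\Big[\frac1q\,\nabla K\,u_+^q-f\,\nabla u\Big].
\end{aligned}
\end{equation}
Suppose that $u\in X$ is a solution in $\R^n$, that $K$ and $(1+|x|)|\nabla K|$ are bounded, and that $f$ has compact support. By the Hardy and Sobolev inequalities, the boundary terms tend to $0$ along a sequence of radii tending to infinity. Hence \eqref{poh} holds for $r=+\infty$, with $\PP=0$ and $\TT=0$.

We use the comparison principle and the following known facts.
\begin{description}
\item[(T1)] Weak solutions with $|\Delta_pu|\le C(1+|u|^{q-1})$ are locally bounded. Bounded solutions with bounded right hand side satisfy $C^{1,\theta}$ estimates, also up to a $C^2$ boundary on which they vanish \cite{To,Lie}. Positive solutions of $-\Delta_pu=b\,u^{p-1}$, with $b$ bounded, satisfy the Harnack inequality \cite{Se}. If $K$ is bounded, every Ground State is bounded by a multiple of $U$ \cite{V}.
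\item[(T2)] By Moser iteration, there is $\ee_0=\ee_0(n,p,\Lambda)>0$ with the following property. If $w\ge0$, $-\Delta_pw\le\Lambda w^{q-1}$ in $B_{2r}$ and $\|w\|_{L^q(B_{2r})}\le\ee_0$, then $r^\alpha\sup_{B_r}w\le C\|w\|_{L^q(B_{2r})}$.
\item[(T3)] If $u\ge0$ is $p$-superharmonic in $B_{3r}$, then the measure $-\Delta_pu$ of $B_{2r}$ is at most $Cr^{n-p}(\inf_{B_{2r}}u)^{p-1}$, see \cite{KM}.
\item[(T4)] A sequence of nonnegative $p$-superharmonic functions $v_j$ in a domain has a subsequence converging a.e.\ either to $+\infty$ or to a $p$-superharmonic function $G$, see \cite{KM}. In the second case $-\Delta_pv_j\rightharpoonup-\Delta_pG$ as measures \cite{TW}.
\item[(T5)] Let $G>0$ be $p$-harmonic in a punctured ball, with flux $-\int_{\partial B_s}|\nabla G|^{p-2}\partial_\nu G=a^{p-1}\mm$, $a>0$. Then, computing $\PP$ with $K=0$,
$$
G=a\Phi+b+o(1)\ \text{ as }x\to0,\qquad\PP(G,s)=-\alpha\,a^{p-1}\mm\,b
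$$
for some $b\in\R$; see \cite{KV} and \cite[Lemma 2.4]{Y}. A positive $p$-harmonic function in $\R^n\setminus\{0\}$ equals $a\Phi+b$ with $a,b\ge0$, see \cite{KV}.
\end{description}
In the setting of (T5), let $G$ be $p$-harmonic in $\omega\setminus\{0\}$ and continuous up to $\partial\omega$, where $\omega\ni0$ is a bounded domain. Comparison with $(1\pm\eta)a\Phi$ plus a constant gives, as $\eta\to0$,
\begin{equation}\label{bbound}
\min_{\partial\omega}(G-a\Phi)\le b\le\max_{\partial\omega}(G-a\Phi).
\end{equation}

\begin{lemma}\label{l.strong}
If $G\ge\Phi$ is $p$-superharmonic in $\R^n$, then either $G\equiv\Phi$ or $G>\Phi$ in $\R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
The contact set is closed in $\R^n\setminus\{0\}$ by lower semicontinuity. Let $x_0$ be a contact point and $r<|x_0|$. Let $h$ be $p$-harmonic in $B_r(x_0)$, with continuous boundary values lying between $\Phi$ and $G$. Then $\Phi\le h\le G$, so $h(x_0)=\Phi(x_0)$. Where $h$ touches $\Phi$, the two gradients coincide and do not vanish, so $h-\Phi$ solves a uniformly elliptic linear equation nearby. By the strong maximum principle $h\equiv\Phi$. Since $G$ is the supremum of such boundary values, $G=\Phi$ on $\partial B_r(x_0)$. Thus the contact set is also open.
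\end{proof}

We fix $\gamma\in{}]\frac n{q-1},\lp[$. Note that $\gamma>\alpha$.

\begin{lemma}\label{l.decay}
Let $u\ge0$ be continuous for $|x|\ge r_0$ and solve \eqref{eq} in $\{|x|>r_0,\ u>0\}$, with $K\le\Lambda$.
\begin{itemize}
\item[$(i)$] If $|x|^\gamma u$ has a positive local maximum at $x_0$, $|x_0|>r_0$, then $|x_0|^\alpha u(x_0)\ge c(n,p,\gamma,\Lambda)>0$.
\item[$(ii)$] If $u\le M|x|^{-\gamma}$, then $u\le C|x|^{-\lp}$, with $C=C(n,p,\gamma,\Lambda,M,r_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ A multiple $w$ of $|x|^{-\gamma}$ touches $u$ from above at $x_0$. Since $\gamma<\lp$, we have $-\Delta_pw=c|x|^{-p}w^{p-1}$ with $c>0$. As $\nabla u(x_0)\ne0$, the function $u$ is $C^2$ near $x_0$. Hence $\Lambda u(x_0)^{q-1}\ge c|x_0|^{-p}u(x_0)^{p-1}$.

$(ii)$ Let $w$ be the radial decreasing function, vanishing at infinity, such that
$$
r^{n-1}|w'(r)|^{p-1}=M_1+\Lambda M^{q-1}\int_{r_0}^rs^{n-1-\gamma(q-1)}\,ds .
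$$
The right hand side is bounded, because $\gamma(q-1)>n$, so $w\le Cr^{-\lp}$. If $M_1$ is large, then $w(r_0)\ge Mr_0^{-\gamma}$, and $u\le w$ by comparison.
\end{proof}

\section{Basic properties of blowing-up sequences}\label{s.blow}

Let $S_j\le+\infty$ with $S_j\to+\infty$. We say that $(u_j,K_j)$ is \emph{normalized in $B_{S_j}$} if $u_j$ is a positive solution of \eqref{eq} in $B_{S_j}$ with $K=K_j$, the functions $K_j\in C^1$ lie between two positive constants, and
$$
K_j\to1\ \text{ a.e.},\qquad u_j\to U\ \text{ in }C^1_\loc(\R^n).
$$

\begin{remark}\label{r.norm}
Let $u_j$ be positive solutions, with coefficients $K_j$ between two positive constants. Take points $x_j$ and set $\ee_j=u_j(x_j)^{-1/\alpha}$. Suppose that $u_j\le Cu_j(x_j)$ in $B_{d_j}(x_j)$, where $d_j/\ee_j\to+\infty$, and that $K_j(x_j+\ee_j\,\cdot)$ converges a.e.\ to a constant $k$. By {\rm(T1)} and Theorem B, along a subsequence there are $\delta_j$ comparable to $\ee_j$ and $\xi_j=x_j+O(\delta_j)$ such that
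$$
\tilde u_j=k^{1/(q-p)}\delta_j^\alpha\,u_j(\xi_j+\delta_j\,\cdot),\qquad\tilde K_j=k^{-1}K_j(\xi_j+\delta_j\,\cdot)
$$
is normalized in any sequence of expanding balls where it is defined.
\end{remark}

Let $(u_j,K_j)$ be normalized in $B_{S_j}$. Given $\eta>0$, choose $r$ so that $U>(1-\eta)\Phi$ on $\partial B_r$. By comparison, for large $j$,
\begin{equation}\label{lower}
u_j\ge(1-\eta)\big(\Phi-\Phi|_{\partial B_{S_j}}\big)\quad\text{in }B_{S_j}\setminus B_r .
\end{equation}
In particular $u_j\ge cU$ in $\R^n$ if $S_j=+\infty$. We define the \emph{contact radius}
$$
\rho_j^*=\sup\{r\le S_j\,:\,u_j\le2U\text{ in }B_r\},
$$
which tends to $+\infty$. The next lemma adapts the first contact argument of \cite{Z,Y} to variable coefficients.

\begin{lemma}\label{l.neck}
Let $(u_j,K_j)$ be normalized in $B_{S_j}$. Let $\rho_j\le\rho_j^*$ be finite radii such that $\rho_j\to+\infty$, $S_j/\rho_j\to+\infty$, and $u_j\le C$ in $B_{2\rho_j}$. Along a subsequence, $v_j=\rho_j^{\lp}u_j(\rho_j\,\cdot)$ converges to a function $G$, a.e.\ in $\R^n$ and in $C^1_\loc(B_1\setminus\{0\})$, and one of the following holds.
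\begin{itemize}
\item[$(a)$] $G\equiv\Phi$, and $\rho_j<\rho_j^*$ for large $j$.
\item[$(b)$] There is $c>0$ such that, for every $s\in{}]0,1[$, we have $\PP(G,s)=-c$ and
$$
\PP(u_j,s\rho_j)=-(c+o(1))\,\rho_j^{-\lp},\qquad\TT(u_j,s\rho_j)=O\big(\rho_j^{-\lp-1}\big).
$$
\end{itemize}
\end{lemma}

\begin{proof}
We have $-\Delta_pv_j=\rho_j^{-p'}K_j(\rho_j\,\cdot)\,v_j^{q-1}$, and $v_j\le2\Phi$ in $B_1$. By (T4) and (T1), a subsequence converges as stated to a $p$-superharmonic function $G$, which is $p$-harmonic in $B_1\setminus\{0\}$. By \eqref{lower}, $G\ge\Phi$. The measure $-\Delta_pv_j$ of a set $E$ is $\int_{\rho_jE}K_ju_j^{q-1}$. Since $u_j\le2U$ in $B_{\rho_j}$, dominated convergence shows that $G$ has flux $\mm$. So (T5) applies with $a=1$.

Suppose that $G\not\equiv\Phi$. Lemma \ref{l.strong} and \eqref{bbound}, with $\omega=B_{1/2}$, give $b>0$. Hence $\PP(G,s)=-\alpha\mm b<0$, and $(b)$ follows by scaling from the $C^1$ convergence.

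Suppose that $G\equiv\Phi$. By (T4), the integral of $u_j^{q-1}$ over $B_{2\rho_j}\setminus B_{\rho_j/4}$ tends to $0$. So does the integral of $u_j^q$, because $u_j\le C$ there. By (T2), $\rho_j^\alpha u_j(\rho_j\,\cdot)\to0$ uniformly in $B_{5/4}\setminus B_{3/4}$. In this annulus $v_j$ therefore solves $-\Delta_pv_j=b_jv_j^{p-1}$ with $b_j\to0$ uniformly. By (T1), $v_j$ is bounded near $\partial B_1$ and converges to $\Phi$ uniformly on $\partial B_1$. Thus $u_j/U\to1$ uniformly on $\partial B_{\rho_j}$. The maximum of $u_j/U$ on this sphere would be $2$ if $\rho_j=\rho_j^*$, so $(a)$ holds.
\end{proof}

\begin{lemma}\label{l.flat}
Let $(u_j,K_j)$ be normalized in $B_{S_j}$. Let $r_j\to+\infty$ satisfy $S_j/r_j\to+\infty$ and $u_j\le C$ in $B_{2r_j}$. Assume that, for some $s\in{}]0,1[$ and some $L_j=o(r_j^{-\lp})$,
\begin{equation}\label{flatj}
|\nabla K_j(x)-\nabla K_j(0)|\le\tfrac12|\nabla K_j(0)|+L_j|x|^{\lp-1}\qquad\text{for }0<|x|\le sr_j .
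\end{equation}
Then, along a subsequence, $r_j<\rho_j^*$ and $r_j^{\lp}u_j(r_j\,\cdot)\to\Phi$ a.e.\ in $\R^n$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l.neck} with $\rho_j=\min\{r_j,\rho_j^*\}$. It is enough to exclude $(b)$, so assume that $(b)$ holds. By \eqref{poh}, \eqref{flatj} and the bound $u_j\le2U$,
$$
\tfrac12|\nabla K_j(0)|\int_{B_{s\rho_j}}u_j^q\le q\,|\TT(u_j,s\rho_j)|+CL_j\int_{\R^n}|x|^{\lp-1}U^q .
$$
Hence $|\nabla K_j(0)|=o(\rho_j^{-\lp})$. Using \eqref{poh} and \eqref{flatj} again,
$$
|\PP(u_j,s\rho_j)|\le C\int_{\R^n}\big(|\nabla K_j(0)|\,|x|+L_j|x|^{\lp}\big)U^q=o(\rho_j^{-\lp}),
$$
which contradicts $(b)$.
\end{proof}

\begin{proposition}\label{p.harnack}
Assume $\Fell$ with $\ell=\lp$. Then every positive solution of \eqref{eq} in $B_3$ satisfies $(\sup_{B_1}u)(\inf_{B_2}u)^{p-1}\le C(n,p,\Lambda)$.
\end{proposition}

\begin{proof}
Suppose that the product diverges along a sequence $(u_j,K_j)$, and set $\underline u_j=\inf_{B_2}u_j$. By (T3), $\underline u_j^{\,q-1}\le C\underline u_j^{\,p-1}$, so $\underline u_j$ is bounded. Let $x_j$ maximize $(2-|x|)^{n-p}u_j(x)$ in $\overline{B_2}$, and set $d_j=2-|x_j|$. Then
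$$
M_j:=\underline u_j^{\,p-1}\,d_j^{\,n-p}\,u_j(x_j)\to+\infty .
$$
In particular $d_j^\alpha u_j(x_j)\to+\infty$. Moreover $u_j\le2^{n-p}u_j(x_j)$ in $B_{d_j/2}(x_j)$. Remark \ref{r.norm} gives a sequence $(\tilde u_j,\tilde K_j)$ which is normalized and bounded in $B_{S_j}$, where $S_j=d_j/(4\delta_j)$.

Choose $\theta_j\to0$ so slowly that $r_j=\theta_jS_j$ and $\theta_j^{n-p}M_j$ both diverge. By $\Fell$, the functions $\tilde K_j$ satisfy \eqref{flatj} with $L_j=C\delta_j^{\lp}$. This is $o(r_j^{-\lp})$, because $\delta_jr_j\to0$. By Lemma \ref{l.flat}, $\tilde u_j\le2U$ in $B_{r_j}$. Hence $\underline u_j\le C\delta_j^{-\alpha}r_j^{-\lp}$, that is,
$$
\underline u_j^{\,p-1}\le C\,\delta_j^{\alpha}\,(\theta_jd_j)^{p-n}.
$$
Since $\delta_j^{-\alpha}$ is comparable to $u_j(x_j)$, we get $\theta_j^{n-p}M_j\le C$, a contradiction.
\end{proof}

\section{The a priori estimate of the Ground States}\label{s.apriori}

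From now on $\Hell$ and $\Hinf$ hold, and $K_t=1-t+tK$. The aim of this section is the following result.

\begin{proposition}\label{p.apriori}
Assume that $\ell(z)>\lp$ on $\CC^-$. Then there is $C>0$ such that, for every $t\in{}]0,1]$, every Ground State with coefficient $K_t$ satisfies $C^{-1}U\le u\le CU$.
\end{proposition}

We begin with some consequences of the hypotheses. Since $x\cdot\nabla Q_\infty=-mQ_\infty<0$, there are $R_0,c,s_0>0$ such that, for $|x|\ge R_0$,
\begin{equation}\label{far}
x\cdot\nabla K(x)\le-c|x|^{-m},\qquad|\nabla K(\tilde x)-\nabla K(x)|\le\tfrac12|\nabla K(x)|\ \text{ if }|\tilde x-x|\le s_0|x| .
\end{equation}
So, by \eqref{poh}, every Ground State with coefficient $K_t$ satisfies
\begin{equation}\label{outer}
\PP(u,r)=-\frac tq\int_{|x|>r}x\cdot\nabla K\,u^q>0\qquad\text{for }r\ge R_0 .
\end{equation}
For $g=(\xi,\delta)\in\HH$ we have $U_g^q\le C(\delta+|x-\xi|)^{-n}$, while the integral of $U_g^q$ over $B_\delta(\xi)$ is a positive constant. Hence, for large $|g|$,
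\begin{equation}\label{large}
\int_{B_{R_0}}U_g^q\le C|g|^{-n},\qquad\int_{|x|>R_0}|x|^{-m}U_g^q\ge c|g|^{-m}.
\end{equation}

For $(\xi,\delta)\in\R^{n+1}$, set
$$
\Gamma(\xi,\delta)=\int_{\R^n}K(\xi+\delta w)\,U^q(w)\,dw .
$$
This function is $C^1$ and even in $\delta$. For $z\in\CC^\pm$ we rotate the axes so that $Dy(z)$ is the identity, and regard $Q$ as a function on $\R^n$. We define $\Gamma_Q$ like $\Gamma$, with $Q$ in place of $K$. The integral converges because $\ell<\frac n{p-1}$.

\begin{lemma}\label{l.model}
Let $z\in\CC^\pm$.
\begin{itemize}
\item[$(i)$] For $k\le d$, the derivative $\partial_{\xi_k}\Gamma_Q(\xi,\delta)$ has the sign of $\sigma_k\xi_k$. Moreover $\partial_\delta\Gamma_Q(0,\delta)$ has the sign of $\pm\delta$.
\item[$(ii)$] Let $(\xi_j,\delta_j)\to(z,0)$ and $\tau_j=|y'(\xi_j)|+|\delta_j|>0$. Pass to a subsequence such that $(y'(\xi_j),\delta_j)/\tau_j\to(\bar\xi,\bar\delta)\neq0$, and regard $\bar\xi\in\R^d$ as a point of $\R^n$. Then, for all $w\in\R^n$,
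$$
\frac{\nabla K(\xi_j+\delta_jw)}{\tau_j^{\ell-1}}\to\nabla Q(\bar\xi+\bar\delta w),\qquad\frac{|\nabla K(\xi_j+\delta_jw)|}{\tau_j^{\ell-1}}\le C(1+|w|)^{\ell-1}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The first claim is clear for $\delta=0$. Otherwise, let $x^*$ be the reflection of $x$ across $\{x_k=0\}$ and $g=(\xi,|\delta|)$. Since $\partial_kQ$ is odd in $x_k$,
$$
\partial_{\xi_k}\Gamma_Q(\xi,\delta)=\int_{x_k>0}\partial_kQ(x)\,\big[U_g^q(x)-U_g^q(x^*)\big]\,dx ,
$$
and the bracket has the sign of $\xi_k$. The second claim follows from $\Gamma_Q(0,\delta)=|\delta|^\ell\int QU^q$.

$(ii)$ The convergence follows from $\Hell$, since $y'(\xi_j+\delta_jw)=y'(\xi_j)+\delta_j(w'+o(1))$. If $\xi_j+\delta_jw$ lies in a small fixed ball around $z$, the bound follows from $|\nabla K|\le C|y'|^{\ell-1}$. Otherwise $\tau_j|w|\ge c$, and we use that $\nabla K$ is bounded.
\end{proof}

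In the rest of the section, $u_j$ is a sequence of Ground States with coefficients $K_{t_j}$, where $t_j\in{}]0,1]$ and $t_j\to t\in[0,1]$. It suffices to prove Proposition \ref{p.apriori} along a subsequence, and we pass to subsequences freely.

\subsection{The estimate of the maximum}

\begin{lemma}\label{l.max}
Assume that $\ell(z)>\lp$ on $\CC^-$. Let $x_j$ be a maximum point of $u_j$ and $\ee_j=u_j(x_j)^{-1/\alpha}$. Then $(x_j,\ee_j)$ stays in a compact subset of $\HH$.
\end{lemma}

\begin{proof}
Otherwise, either $|x_j|+\ee_j\to+\infty$ or $(x_j,\ee_j)\to(z,0)$ for some $z\in\R^n$. In both cases $K_{t_j}(x_j+\ee_j\,\cdot)$ converges a.e.\ to a positive constant. Remark \ref{r.norm} gives $g_j=(\xi_j,\delta_j)$ and a sequence $(\tilde u_j,\tilde K_j)$ which is normalized and bounded in $\R^n$. Let $\rho_j$ be its contact radius. We may assume that the $\rho_j$ are all finite or all infinite.

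If they are finite, Lemma \ref{l.neck} applies and $(b)$ must hold. We claim that in this case
\begin{equation}\label{claim}
\delta_j\rho_j\le C(1+|\xi_j|).
\end{equation}
If not, then in the variables of $v_j=\rho_j^{\lp}\tilde u_j(\rho_j\,\cdot)$ the sphere $|x|=\delta_j\rho_j/2$ has radius $1/2$, and its center $-\xi_j/(\delta_j\rho_j)$ tends to $0$. So $\PP(u_j,\delta_j\rho_j/2)$ has the sign of $\PP(G,1/2)<0$ for large $j$. This contradicts \eqref{outer}.

\emph{The case $|g_j|\to+\infty$.} If $\rho_j$ is finite, \eqref{claim} gives $|\xi_j|\to+\infty$ and $\delta_j\rho_j\le C|\xi_j|$. By \eqref{far}, the functions $\tilde K_j$ satisfy \eqref{flatj} with $r_j=\rho_j$, $L_j=0$ and a small $s$. Lemma \ref{l.flat} then says that $\rho_j$ is smaller than the contact radius, which is absurd.

So $\rho_j=+\infty$, and $cU_{g_j}\le u_j\le CU_{g_j}$ by \eqref{lower}. From \eqref{poh}, \eqref{far} and \eqref{large},
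$$
0=\int_{\R^n}x\cdot\nabla K\,u_j^q\le C|g_j|^{-n}-c|g_j|^{-m}.
$$
This is impossible, since $m<n$.

\emph{The case $g_j\to(z,0)$.} If $z$ is a critical point, we use the notation of Lemma \ref{l.model} and set $\mu_j=t_j\delta_j\tau_j^{\ell-1}$ and $W=\nabla\Gamma_Q(\bar\xi,\bar\delta)$. If $z$ is not critical, we set $\mu_j=t_j\delta_j$ and $W=(\nabla K(z),0)$. In both cases $W\ne0$. Since $\tilde u_j\le2U$ in $B_{\rho_j}$, \eqref{poh} and dominated convergence give
$$
\mu_j^{-1}\big(\TT(\tilde u_j,\rho_j/2),\ \PP(\tilde u_j,\rho_j/2)\big)\to c\,W,\qquad c>0 .
$$
If $\rho_j=+\infty$, the left hand side vanishes, a contradiction. So $(b)$ holds. It says that $\PP<0$ and $\TT=o(\PP)$, so $W=(0,-c')$ with $c'>0$.

Therefore $z$ is critical, and Lemma \ref{l.model}$(i)$ gives $\bar\xi=0$, $\bar\delta=1$ and $z\in\CC^-$. Hence $\tau_j/\delta_j\to1$, and $(b)$ yields $\rho_j^{-\lp}\le C\mu_j\le C\delta_j^\ell$. As $\ell>\lp$, we find $\delta_j\rho_j\to+\infty$, against \eqref{claim}.
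\end{proof}

\subsection{The estimate for large $|x|$}

Set
$$
\omega_j(r)=r^\alpha\min_{\partial B_r}u_j=r^\alpha\min_{\overline{B_r}}u_j .
$$
By (T3), these functions are uniformly bounded. Given $r_j\to+\infty$, we write $v_j=r_j^\alpha u_j(r_j\,\cdot)$. It solves \eqref{eq} with the coefficient $K_{t_j}(r_j\,\cdot)$, which tends to the constant $1-t+tA$ in $C^1_\loc(\R^n\setminus\{0\})$.

\begin{lemma}\label{l.far}
Let $r_j\to+\infty$, and suppose that $v_j$ is unbounded on a compact subset of $\R^n\setminus\{0\}$. Then, along a subsequence, there is $C$ such that
\begin{equation}\label{drop}
\limsup_{j\to\infty}\frac{\omega_j(sr_j)}{\omega_j(r_j)}\le Cs^\alpha\qquad\text{for all }s\in{}]0,1[{}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_j(x_j)\to+\infty$, with $x_j\to x_0\ne0$. By \eqref{far}, we can fix $\vartheta<|x_0|/12$ so that, for large $j$, the coefficient of $v_j$ satisfies the second inequality in \eqref{far} for all $x,\tilde x\in B_{6\vartheta}(x_0)$.

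Apply Remark \ref{r.norm} at a maximum point of $(\vartheta-|x-x_0|)^\alpha v_j(x)$ in $\overline{B_\vartheta(x_0)}$. We obtain a sequence normalized in $\R^n$, with $\delta_j\to0$ and $\xi_j\to\xi\in\overline{B_\vartheta(x_0)}$. By \eqref{lower}, on every fixed ball,
\begin{equation}\label{tail}
v_j\ge c\,\delta_j^{\alpha/(p-1)}.
\end{equation}
Proposition \ref{p.harnack}, rescaled to $B_{6\vartheta}(x_0)$, now gives $v_j\le C\delta_j^{-\alpha}$ in $B_{2\vartheta}(x_0)$. So Lemma \ref{l.flat} applies with the radii $\vartheta/(4\delta_j)$ and $L_j=0$. It shows that $\delta_j^{-\alpha/(p-1)}v_j$ converges locally in measure to a multiple of $\Phi(\cdot-\xi)$. Since $\xi\ne0$,
$$
\limsup_{j\to\infty}\ \delta_j^{-\alpha/(p-1)}\min_{\overline{B_s}}v_j\le C,
$$
with $C$ independent of $s$. Together with \eqref{tail} on $\overline{B_1}$, this is \eqref{drop}.
\end{proof}

The next proof normalizes the solution at a minimum of $\omega_j$, as is done in \cite{Y} near a singularity.

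\begin{lemma}\label{l.mono}
Suppose that $u_j\ge cU$. Then there is $C$ such that $\omega_j(R)\le C\omega_j(r)$ for all $j$ and all $1\le r\le R$.
\end{lemma}

\begin{proof}
Otherwise, after relabeling, there are radii $R_j$ and minimum points $r_j$ of $\omega_j$ in $[1,R_j]$ such that $\omega_j(R_j)/\omega_j(r_j)\to+\infty$. Then $\omega_j(r_j)\to0$, so $r_j\to+\infty$ because $u_j\ge cU$. Also $R_j/r_j\to+\infty$, because $\omega_j(R_j)\le(R_j/r_j)^\alpha\omega_j(r_j)$. Thus, for every $s>0$ and large $j$,
\begin{equation}\label{minimal}
\omega_j(sr_j)\ge\omega_j(r_j).
\end{equation}
By Lemma \ref{l.far}, $v_j$ is locally bounded in $\R^n\setminus\{0\}$. By the Harnack inequality and (T1), $v_j/\omega_j(r_j)$ converges in $C^1_\loc(\R^n\setminus\{0\})$ to a positive $p$-harmonic function $G=a\Phi+b$.

From \eqref{minimal} we get $G\ge|x|^{-\alpha}$. Since $0<\alpha<\lp$, this forces $a>0$ and $b>0$. By (T5),
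$$
\PP(u_j,r_j)=\omega_j(r_j)^p\big(\PP(G,1)+o(1)\big)<0
$$
for large $j$, against \eqref{outer}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.apriori}]
By Lemma \ref{l.max} and the Harnack inequality, $u_j\le C$ in $\R^n$ and $u_j\ge c$ in $B_1$. By comparison $u_j\ge cU$, so Lemma \ref{l.mono} applies. In view of Lemma \ref{l.decay}$(ii)$, it remains to bound $|x|^\gamma u_j$.

By (T1) this function attains its maximum at a point $y_j$. Suppose that the maxima diverge. Then $r_j=|y_j|\to+\infty$ and
$$
v_j(x)\le M_j|x|^{-\gamma},\qquad M_j=v_j(y_j/r_j).
$$
Lemma \ref{l.decay}$(i)$ gives $M_j\ge c>0$. If $M_j\to+\infty$, then \eqref{drop} holds by Lemma \ref{l.far}.

If $M_j$ is bounded, $v_j$ converges in $C^1_\loc(\R^n\setminus\{0\})$ to a positive solution $v$ of \eqref{eq} with constant coefficient, and $v\le C|x|^{-\gamma}$. Since $\gamma>\alpha$, the second alternative of Theorem C fails at infinity. So $v$ is bounded near the origin, and \eqref{drop} holds again.

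In both cases \eqref{drop} contradicts Lemma \ref{l.mono} for small $s$.
\end{proof}

\section{The computation of the degree}\label{s.degree}

We give $X$ the norm $\|u\|=\|\nabla u\|_{L^p}$, and set $\kappa=\|U\|^p=\int U^q$. All the coefficients in this section lie between two fixed positive constants. For $u\in X$ with $u_+\neq0$, define
$$
F_K(u)=-\Delta_pu-\lambda_K(u)\,Ku_+^{q-1},\qquad\lambda_K(u)=\frac\kappa{\int Ku_+^q}.
$$
This is the derivative of
$$
E_K(u)=\frac1p\|u\|^p-\frac\kappa q\log\int Ku_+^q .
$$
The zeros of $F_K$ are exactly the functions $\kappa^{1/p}u/\|u\|$, where $u$ is a Ground State. The same holds for the Dirichlet problem, if we restrict $F_K$ to the corresponding subspace. For constant $K$ we have $F_K=F_1$. The zeros of $F_1$ are the bubbles, and they minimize $E_1$ by the sharp Sobolev inequality \cite{Ta}.

Recall that a map $F$ with values in $X^*$ is of class $(S)_+$ if $u_j\rightharpoonup u$ and $\limsup\langle F(u_j),u_j-u\rangle\le0$ imply $u_j\to u$. At critical growth this property holds locally, as observed in \cite{CD}. We include a proof in the form we need.

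\begin{lemma}\label{l.splus}
For every $M$ there is $\eta>0$ with the following property. If $u_j\rightharpoonup u$ in $X$, $\|u_j-u\|\le\eta$, $0\le k_j(x)\le M$, and
$$
\limsup_{j\to\infty}\,\big\langle-\Delta_pu_j-k_j(u_j)_+^{q-1},\,u_j-u\big\rangle\le0,
$$
then $u_j\to u$ in $X$.
\end{lemma}

\begin{proof}
Set $w_j=u_j-u$ and $e_j=\langle-\Delta_pu_j+\Delta_pu,w_j\rangle\ge0$. We may assume that $w_j\to0$ a.e. Then $\int|u|^{q-1}|w_j|\to0$, and the hypothesis gives $e_j\le C\|w_j\|_{L^q}^q+o(1)$.

On the set $A_j=\{|\nabla w_j|\ge|\nabla u|\}$, the integrand of $e_j$ is at least $c|\nabla w_j|^p$. If $I_1$ is the Riesz potential of order one, then $|w_j|\le CI_1(|\nabla w_j|)$, and so
$$
|w_j|\le\min\big\{|w_j|,\,CI_1(|\nabla u|)\big\}+CI_1\big(|\nabla w_j|\mathbf 1_{A_j}\big).
$$
The operator $I_1$ is bounded from $L^p$ to $L^q$, so the first term tends to $0$ in $L^q$ by dominated convergence. Therefore
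$$
\|w_j\|_{L^q}^p\le Ce_j+o(1)\le C\eta^{q-p}\|w_j\|_{L^q}^p+o(1).
$$
For small $\eta$ we obtain $w_j\to0$ in $L^q$. Hence $e_j\to0$, which implies $u_j\to u$.
\end{proof}

Thus every compact subset of $\{u_+\ne0\}$ has a neighborhood, a finite union of small balls, on whose closure the maps $F_K$ are of class $(S)_+$. The same holds for their convex combinations and compact perturbations. We call \emph{admissible} the open subsets of such a neighborhood. On them the degree of Browder and Skrypnik \cite{Br,Sk} is defined. Besides existence, additivity and homotopy invariance, we need two of its properties.
\begin{description}
\item[(D1)] The index of the derivative of a $C^1$ functional, at an isolated critical point which is a local minimum, is $1$; see \cite{Sk,CD}.
\item[(D2)] Let $\Omega_j$ be domains which eventually contain every compact set, and let $X_j$ be the closure of $C_c^\infty(\Omega_j)$ in $X$. For large $j$, a given map has the same degree as its restriction $X_j\to X_j^*$.
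\end{description}
Property (D2) comes from the construction of the degree. Indeed, the degree equals the Brouwer degree of the Galerkin approximation on any finite dimensional space containing a fixed one, and the latter can be chosen in $C_c^\infty(\R^n)$.

\subsection{The reduction to a vector field}

Fix an open set $D$ with compact closure in $\HH$. The map $g\mapsto U_g$ is a smooth injective immersion into the space of distributions. By compactness, there are finitely many $\psi_i\in C_c^\infty(\R^n)$ such that $g\mapsto(\int\psi_iU_g)_i$ embeds a neighborhood of $\overline D$ into a Euclidean space. Composing with a tubular retraction, we get a map $\beta$, defined near $\{U_g:g\in\overline D\}$, which is a smooth function of the numbers $\int\psi_iu$ and satisfies
$$
\beta(U_g)=g\qquad\text{for $g$ near $\overline D$}.
$$

Write $\beta(u)=(\xi,\delta)$, and set
$$
Y_ku=-\partial_ku\quad(k\le n),\qquad Y_{n+1}u=-\delta^{-1}\big(\alpha u+(x-\xi)\cdot\nabla u\big).
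$$
Each $\beta_i'(u)$ is a combination of the test functions above. So the matrix $\mathsf M(u)$ with entries $\mathsf M_{ki}=\langle\beta_i'(u),Y_ku\rangle$ depends continuously on $u$. Since $Y_kU_g=\partial U_g/\partial g_k$, the matrix $\mathsf M(U_g)$ is the identity. Let
$$
N=\{u\,:\,\beta(u)\in D,\ \|u-U_{\beta(u)}\|<\eta\}.
$$
We take $\eta$ so small that $N$ is admissible, that $\beta$ is defined and $\mathsf M$ is invertible on $\overline N$, and that every bubble $U_g\in\overline N$ satisfies $\beta(U_g)=g$. The last requirement can be met because $U_g\rightharpoonup0$ when $g$ leaves the compact subsets of $\HH$. A bubble $U_g$ then lies on $\partial N$ only if $g\in\partial D$.

For a continuous field $V:\overline D\to\R^{n+1}$, define the compact map
$$
\Psi_V(u)=\sum_{i=1}^{n+1}V_i(\beta(u))\,\beta_i'(u).
$$
Let $u\in\overline N$ solve $F_K(u)+s\Psi_V(u)=0$ near $\overline{B_r}$, where $B_r$ contains the supports of the $\psi_i$ and $r\le+\infty$. Then \eqref{poh}, with coefficient $\lambda_K(u)K$ and $f=-s\Psi_V(u)$, gives
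\begin{equation}\label{key}
s\,\mathsf M(u)\,V(\beta(u))=\frac{\lambda_K(u)}q\int_{B_r}\Big(\nabla K,\ \frac{x-\xi}\delta\cdot\nabla K\Big)u_+^q-\Big(\TT,\ \frac{\PP-\xi\cdot\TT}\delta\Big),
\end{equation}
where $\PP=\PP(u,r)$ and $\TT=\TT(u,r)$.

\begin{lemma}\label{l.index}
The zeros of $F_1+\Psi_V$ in $\overline N$ are the bubbles $U_g$ with $g\in\overline D$ and $V(g)=0$. If $V\ne0$ on $\partial D$, then
$$
\deg(F_1+\Psi_V,N,0)=\deg(V,D,0).
$$
\end{lemma}

\begin{proof}
At a zero $u$, formula \eqref{key} with $K=1$ and $r=+\infty$ gives $V(\beta(u))=0$. Hence $\Psi_V(u)=0$ and $F_1(u)=0$, which proves the first claim.

It follows that the left hand side is invariant under homotopies of $V$ without zeros on $\partial D$, and is additive with respect to open subsets of $D$. So we may assume that $V$ is smooth with nondegenerate zeros. By a further homotopy near a zero $g_0$, the index at $U_{g_0}$ depends only on $g_0$ and on the sign of $\det DV(g_0)$.

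If the sign is positive, we may take $V(g)=g-g_0$. Then $F_1+\Psi_V$ is the derivative of $E_1+\frac12|\beta-g_0|^2$, which has a minimum at $U_{g_0}$. The index is $1$ by (D1).

If the sign is negative, choose a field on a small ball around $g_0$ with exactly two zeros: $g_0$, with negative determinant, and another one with positive determinant. This field is homotopic, without zeros on the boundary, to a field which never vanishes. So the two indices add up to $0$, and the index at $U_{g_0}$ is $-1$.
\end{proof}

\begin{lemma}\label{l.pert}
Let $K_j$ converge a.e.\ to a positive constant. Let $\Omega_j$ and $X_j$ be as in {\rm(D2)}, possibly with $\Omega_j=\R^n$, and let $V\ne0$ on $\partial D$. Assume that there is no subsequence along which one can find $u_j\in\overline N\cap X_j$ and $s_j\ge0$ with
\begin{equation}\label{bad}
F_{K_j}(u_j)+s_j\Psi_V(u_j)=0\ \text{ in }\Omega_j,\qquad s_j\to0,\qquad u_j\to U_g\ \text{ in }X,\quad g\in\partial D .
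\end{equation}
Then, for large $j$, the restriction of $F_{K_j}$ to $X_j$ has degree $\deg(V,D,0)$ in $N\cap X_j$.
\end{lemma}

\begin{proof}
On $X_j$ we use first the homotopy $F_{K_j}+s\Psi_V$, with $s\in[0,1]$, and then the homotopy $(1-\theta)F_{K_j}+\theta F_1+\Psi_V$, with $\theta\in[0,1]$. By (D2) and Lemma \ref{l.index}, the final map has degree $\deg(V,D,0)$ for large $j$.

Suppose that, for infinitely many $j$, one of these homotopies has a zero $u_j\in\partial N\cap X_j$. We may assume that $u_j\rightharpoonup u$, with all the $u_j$ in one of the small closed balls covering $\overline N$. Choose $\phi_j\in X_j$ with $\phi_j\to u$, and test the equation with $u_j-\phi_j$. Lemma \ref{l.splus} gives $u_j\to u$.

So $u\in\partial N$ and $F_1(u)+s\Psi_V(u)=0$ for some $s\in[0,1]$, with $s=1$ in the case of the second homotopy. By Lemma \ref{l.index}, applied to $sV$, we have $u=U_g$ and $sV(g)=0$. Since $g\in\partial D$, it follows that $s=0$. This is the situation \eqref{bad}, which is excluded.
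\end{proof}

\subsection{The case of the whole space}

The next computation is classical for $p=2$, see \cite{CY,Li,AGP}.

\begin{lemma}\label{l.brouwer}
The zeros of $\nabla\Gamma$ in $\HH$ form a compact set. If $D$ contains them, then $\deg(\nabla\Gamma,D,0)=\II(K)-(-1)^n$.
\end{lemma}

\begin{proof}
For $g\in\HH$ we have $g\cdot\nabla\Gamma(g)=\int x\cdot\nabla K\,U_g^q$, which is negative for large $|g|$ by \eqref{far} and \eqref{large}. Moreover $\Gamma$ is even in $\delta$, and $\nabla\Gamma(\xi,0)=\kappa(\nabla K(\xi),0)$. So $\nabla\Gamma$ points inwards on large spheres of $\R^{n+1}$, and its total degree is $(-1)^{n+1}$. Its zeros on $\{\delta=0\}$ are the points of $\CC^\pm\times\{0\}$.

We claim that near $\CC^\pm\times\{0\}$, and outside this set, the segment joining $\nabla\Gamma(\xi,\delta)$ to $(\nabla K(\xi),\pm\delta)$ does not contain $0$. Otherwise, take offending points $(\xi_j,\delta_j)\to(z,0)$ and apply Lemma \ref{l.model}. It gives $\tau_j^{1-\ell}\nabla\Gamma(\xi_j,\delta_j)\to\nabla\Gamma_Q(\bar\xi,\bar\delta)$ and $\tau_j^{1-\ell}\nabla K(\xi_j)\to\nabla Q(\bar\xi)$. If some $\bar\xi_k\ne0$, the $k$-th components of both vectors eventually have the sign of $\sigma_k\bar\xi_k$. If $\bar\xi=0$, their last components eventually have the sign of $\pm\bar\delta$. The claim follows.

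Hence the zeros in $\HH$ form a compact set. Also, the degree of $\nabla\Gamma$ near $\CC^\pm\times\{0\}$ is $\pm\II^\pm$, where $\II^\pm$ is the degree of $\nabla K$ near $\CC^\pm$. The two half-spaces contribute equally, by symmetry, so
$$
2\deg(\nabla\Gamma,D,0)+\II^+-\II^-=(-1)^{n+1}.
$$
By \eqref{far}, $\II^++\II^-=(-1)^n$. Since $\II^-=\II(K)$, the formula follows.
\end{proof}

\begin{proposition}\label{p.degree}
Assume that $\ell(z)>\lp$ on $\CC^-$. Then the zeros of the maps $F_{K_t}$, $0<t\le1$, lie in a compact subset $\Sigma$ of $\{u_+\ne0\}$. If $\NN$ is an admissible neighborhood of $\Sigma$, then
$$
\deg(F_K,\NN,0)=1-(-1)^n\,\II(K).
$$
\end{proposition}

\begin{proof}
By Proposition \ref{p.apriori} and (T1), any sequence of Ground States $u_j$ with coefficients $K_{t_j}$ has a subsequence converging in $C^1_\loc$ and in $L^q$. The limit $u$ is a Ground State with coefficient $K_t$, where $t=\lim t_j\in[0,1]$. Since $\|u_j\|^p=\int K_{t_j}u_j^q\to\|u\|^p$, the convergence is strong in $X$. This gives $\Sigma$.

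By homotopy invariance, $\deg(F_{K_t},\NN,0)$ does not depend on $t\in{}]0,1]$. Choose $D$ containing the zeros of $\nabla\Gamma$ in $\HH$ and the compact set $\{g:U_g\in\Sigma\}$. As $t\to0$, the zeros of $F_{K_t}$ accumulate only at bubbles in $\Sigma$. So for small $t$ they all lie in $N$, and we may replace $\NN$ by $N$.

We apply Lemma \ref{l.pert} with $t_j\to0$, $\Omega_j=\R^n$ and $V=-\nabla\Gamma$. Suppose that \eqref{bad} holds. The function $(1+|x|)|\nabla K|$ is bounded, and $\lambda_{K_{t_j}}(u_j)\to1$. So \eqref{key}, with $r=+\infty$, becomes
$$
-s_j\big(\nabla\Gamma(g)+o(1)\big)=\frac{t_j}q\big(\nabla\Gamma(g)+o(1)\big).
$$
This is impossible, because $\nabla\Gamma(g)\ne0$, $s_j\ge0$ and $t_j>0$. The degree is therefore $\deg(-\nabla\Gamma,D,0)$, and Lemma \ref{l.brouwer} gives the formula.
\end{proof}

\subsection{The case of a bounded domain}

\begin{proposition}\label{p.dir}
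Let $z$ be an isolated point of $\CC^+$ and $\ell=\ell(z)$. Assume either that $\ell>\lp$ and $R_j\to+\infty$, or that $\ell<\lp$, $z=0$ and $R_j\to0$. Then, for large $j$, problem \eqref{Dir} with $R=R_j$ has a solution, and the energy of these solutions concentrates at $z$.
\end{proposition}

\begin{proof}
Here $d=n$. Define $\ee_j=R_j^{-\lp/(\ell-\lp)}$ and $S_j=R_j/\ee_j$. In both cases
$$
\ee_j\to0,\qquad S_j^{-\lp}=\ee_j^\ell,\qquad z/R_j\to0 .
$$
The substitution $x\mapsto z+\ee_jx$ turns \eqref{Dir} into the problem with coefficient $K_j=K(z+\ee_j\,\cdot)$ in $\Omega_j=S_j(\Omega-z/R_j)$. We apply Lemma \ref{l.pert} with
$$
D=B_1\times{}]\delta_1,\delta_2[{},\qquad V(\xi,\delta)=-\big(\sigma_1\xi_1,\dots,\sigma_n\xi_n,\ (\ell-\lp)(\delta-1)\big),
$$
where $\delta_1<1<\delta_2$ are chosen below. Note that $\deg(V,D,0)=\pm1$. Suppose that \eqref{bad} holds, with $g=(\xi,\delta)$.

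By (T2), applied to $|u_j|+1$ on small balls, and by (T1), $u_j\to U_g$ in $C^1_\loc$. So $u_j>0$ on the supports of the $\psi_i$, and then in $\Omega_j$ by the minimum principle. Extended by zero, $u_j$ is a subsolution outside these supports. By (T2), $|x|^\alpha u_j(x)\to0$ as $|x|\to\infty$, uniformly in $j$. Lemma \ref{l.decay}$(i)$ shows that, for a large fixed $r_0$, the maximum of $|x|^\gamma u_j$ in $\{|x|\ge r_0\}$ is attained on $\partial B_{r_0}$. Lemma \ref{l.decay}$(ii)$ then gives $u_j\le CU$.

By (T1), a subsequence of $S_j^{\lp}u_j(S_j\,\cdot)$ converges in $C^1_\loc(\Omega\setminus\{0\})$ to a $p$-harmonic function $G\geq0$, which vanishes continuously on $\partial\Omega$. Since $s_j\to0$, dominated convergence shows that its flux is $\int U_g^{q-1}=\delta^\alpha\mm$. In particular $G>0$. Fix $s$ with $\overline{B_s}\subset\Omega$. By (T5) and \eqref{bbound},
$$
\PP(G,s)=\bar c\,\delta^{\lp},\qquad 0<\alpha\mm\min_{\partial\Omega}\Phi\le\bar c\le\alpha\mm\max_{\partial\Omega}\Phi .
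$$
Consequently $\PP(u_j,sS_j)=\ee_j^\ell(\bar c\,\delta^{\lp}+o(1))$ and $\TT(u_j,sS_j)=o(\ee_j^\ell)$.

Now use \eqref{key} with $r=sS_j$. By Lemma \ref{l.model}$(ii)$ and dominated convergence,
$$
\ee_j^{-\ell}s_j\big(V(g)+o(1)\big)\ \to\ W:=\frac{\nabla\Gamma_Q(g)}{qK(z)}-\big(0,\ \bar c\,\delta^{\lp-1}\big).
$$
Since $V(g)\ne0$, the vector $W$ is a nonnegative multiple of $V(g)$. If some $\xi_k\ne0$, this is impossible, because $W_k$ has the sign of $\sigma_k\xi_k$. If $\xi=0$, then $\delta\in\{\delta_1,\delta_2\}$ and
$$
W_{n+1}=c_1\delta^{\ell-1}-\bar c\,\delta^{\lp-1},
$$
where $c_1>0$ depends only on $n$, $p$ and $K$. The bounds on $\bar c$ do not depend on $D$. So we can fix in advance $\delta_1$ small and $\delta_2$ large, in such a way that $W_{n+1}$ has the sign of $(\ell-\lp)(\delta-1)$ at both values. This is again a contradiction.

Thus $F_{K_j}$, restricted to $X_j$, has a zero in $N$ for large $j$. As in the proof of Lemma \ref{l.pert}, these zeros approach $\{U_g:g\in\overline D\}$ in $X$. In the original variables their energy concentrates at $z$.
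\end{proof}

\section{Proof of the theorems}\label{s.proof}

\begin{proof}[Proof of Theorem \ref{t.harnack}]
If $\ell\ge\lp$, condition $\Fell$ implies the same condition with exponent $\lp$ and a larger $\Lambda$. So the first inequality is Proposition \ref{p.harnack}. The second follows from it, since (T3) gives
$$
\int_{B_1}u^q\le\Big(\sup_{B_1}u\Big)\int_{B_1}u^{q-1}\le C\Big(\sup_{B_1}u\Big)\Big(\inf_{B_2}u\Big)^{p-1}.
$$

Now let $1<\ell<\lp$ and $K=2-|x/3|^\ell$, which satisfies $\Fell$ by homogeneity. Let $u$ be the regular radial solution with $u(0)=\delta^{-\alpha}$, where $\delta$ is small. By \eqref{poh}, $\PP(u,r)<0$ up to and including a first zero of $u$, while the definition gives $\PP\ge0$ at a zero. So $u$ is positive and decreasing in $B_3$.

The equation gives $u\ge u(0)/2$ in $B_{c\delta}$, hence $-\PP(u,2)\ge c\delta^\ell$ by \eqref{poh}. On the other hand, Young's inequality gives $-\PP(u,2)\le Cu(2)^p$. Therefore
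$$
u(0)\,u(2)^{p-1}\ge c\,\delta^{(\ell-\lp)/p'}\to+\infty\qquad\text{as }\delta\to0 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} and Corollary \ref{c.morse}]
The estimate is Proposition \ref{p.apriori}, and compactness was shown in the proof of Proposition \ref{p.degree}. If $\II(K)\ne(-1)^n$, the degree in Proposition \ref{p.degree} is not zero. So $F_K$ has a zero, a multiple of which is a Ground State.

A Morse function as in the corollary satisfies $\Hell$ with $\ell=2$, and $\overline Q$ has the sign of $\Delta K(z)$. The inequalities $\lp<2<\frac n{p-1}$ are equivalent to $2p-2<n<3p-2$. So Theorem \ref{t.main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.radial}]
If $\mathcal K$ is monotone, then $x\cdot\nabla K\le0$, with strict inequality for large $|x|$. Identity \eqref{poh} with $r=+\infty$ excludes Ground States.

For the converse, note that $\Hell$ holds. At the origin we take $d=n$ and $Q=B|y|^\ell$. At the point $r_0e_1$, with $r_0>0$, we take $d=1$, $y=(|x|-r_0,x_2,\dots,x_n)$ and $Q=B|y_1|^\ell$. The set $\CC^-$ consists of the local maxima. So Proposition \ref{p.apriori} applies.

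We carry out Section \ref{s.degree} in the subspace of functions invariant under the group $O(n-1)$ acting on $(x_2,\dots,x_n)$. The bubbles in this subspace are those with $\xi\in\R e_1$. We choose invariant test functions $\psi_i$, and keep only the components $1$ and $n+1$ of \eqref{key}. A zero of any of the restricted maps solves the corresponding equation, because an invariant distribution which vanishes on invariant test functions is zero. The fields $\nabla\Gamma$ and $(\nabla K,\pm\delta)$ are tangent to the plane $\R e_1\times\R$, so the proof of Lemma \ref{l.brouwer} applies to their restrictions.

Hence Proposition \ref{p.degree} holds in this subspace, with $n$ replaced by $1$ and $\II(K)$ by the degree of $\partial_1K$ near $\CC^-\cap\R e_1$. This last degree is $-M$, where $M$ is the number of local maxima of $K$ on the axis. The total degree is therefore $1-M$. If $\mathcal K$ is not monotone, it has a local maximum at some $r_0>0$, because it decreases at infinity. Then $M\ge2$, and a Ground State exists.
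\end{proof}

\begin{proof}[Proof of Theorem \ref{t.dir}]
Proposition \ref{p.dir} applies to every sequence $R_j$. It gives $(i)$, and also $k$ solutions in $(ii)$. These are distinct for large $R$, because they concentrate at different points.

Under the additional assumptions, $\deg(F_K,\NN,0)\ne0$ by Proposition \ref{p.degree}. By (D2), the restriction of $F_K$ to $W_0^{1,p}(R\Omega)$ has a zero in $\NN$ for every large $R$. By Lemma \ref{l.splus}, these zeros approach the compact set $\Sigma$ as $R\to+\infty$, so they do not concentrate. They provide one more solution.
\end{proof}

\end{document}
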